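# Resolutions of Schubert varieties with finitely many Borel orbits

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We show that a Schubert variety in the variety of complete flags has an equivariant log-resolution with finitely many Borel orbits if and only if its permutation has a reduced word using each letter at most twice. In every Lie type, a Schubert variety in $G/B$ has a regular log-resolution if and only if it is toric. This answers a question of Huh for complete flags.

## 1. Introduction

Let $G$ be a connected complex reductive group, and let $T\subseteq B\subseteq P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. A *Schubert cell* is an orbit $Y_w^\circ=BwP/P$, and its closure $Y_w$ is a *Schubert variety*. The Chern-Schwartz-MacPherson class of the cell can be computed from the logarithmic tangent bundle of any log-resolution of $Y_w$. Huh discovered that this class is positive when the resolution, like $Y_w$ itself, has finitely many $B$-orbits.

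Such a log-resolution is called *$B$-finite*. It is called *regular* if, in addition, every isotropy Lie algebra contains a regular element; see Section 2.1. A $B$-finite log-resolution makes the Chern class of the cell effective, and a regular one makes each homogeneous component the class of an irreducible subvariety [Huh13, Theorems 7 and 15]. In a Grassmannian, the resolution of Kempf and Laksov [KL74] is regular. This is how Huh proved the positivity conjecture of Aluffi and Mihalcea [AM09]. He observed that Bott-Samelson varieties usually have infinitely many orbits, and raised the following question [Huh13, Remark 22].

QUESTION 1. *Which Schubert varieties have a regular log-resolution, and which have a $B$-finite one?*

Positivity for all $G/P$ has since been proved by other means by Aluffi, Mihalcea, Schürmann and Su [AMSS23], and irreducibility by Liu, Sheshmani and Yau [LSY26]. Anderson gave a criterion for a Bott-Samelson variety to have a dense orbit [And15]. We know of no earlier result on Question 1 in the negative direction, where every equivariant birational model has to be excluded.

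Our main results are the following two classifications.

THEOREM 2. *A Schubert variety $Y_w\subseteq G/B$ has a regular log-resolution if and only if $w$ has a reduced word using each letter at most once.*

These are exactly the Schubert varieties in which $T$ has a dense orbit [Kar13].

THEOREM 3. *A Schubert variety $Y_w\subseteq GL_n/B$ has a $B$-finite log-resolution if and only if $w$ has a reduced word using each letter at most twice.*

For example, every Schubert variety in $GL_4/B$ has a $B$-finite log-resolution, because
$$4321=s_2s_1s_3s_2s_1s_3.$$
On the other hand, the reduced words of
$$456123=s_3s_2s_4s_1s_3s_5s_2s_4s_3$$
differ only by commutations, so this Schubert variety has none. The condition of Theorem 3 is sufficient in all types. It is not necessary in type $B_4$, where Section 5.2 gives a Schubert variety with a $B$-finite log-resolution and no such word.

In arbitrary type, and for arbitrary $P$, we obtain a numerical obstruction. Write $\Phi_w$ for the set of weights of $T$ on the tangent space of $Y_w^\circ$ at $wP$.

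THEOREM 4. *Let $V$ be a vector space spanned by roots which contains no root of the Levi factor of $wPw^{-1}$.*

(i) *If $Y_w\subseteq G/P$ has a $B$-finite log-resolution, then $|\Phi_w\cap V|\leqslant 2\dim V$.*

(ii) *If it has a regular log-resolution, then $|\Phi_w\cap V|\leqslant \dim V$.*

COROLLARY 5. *For $G$ simple, the flag variety $G/B$, viewed as the closure of its open cell, has a $B$-finite log-resolution exactly in types $A_1,A_2,A_3,B_2$. A partial flag variety of $GL_n$ has a regular log-resolution exactly when it is a Grassmannian, and it has no $B$-finite log-resolution if it has four or more steps.*

The proofs rest on a rigidity property. We show that any $B$-finite log-resolution of $Y_w\subseteq G/B$ singles out an open torus in the cell, on which each Chevalley generator acts by a vector field with at most two monomial terms. Counting these terms gives Theorem 4. In type $A$ the terms can be ordered, and the order produces the word in Theorem 3.

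The $B$-finite classification outside type $A$, and both classifications for general $P$, are not completed here. Our results delimit Huh's method, and they do not yield new positivity. In particular, they leave open Kumar's conjecture on Chern classes of Richardson cells [Kum24].

## 2. Preliminaries

### 2.1

Varieties are complex and irreducible. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. An element of $\mathfrak b$ is *regular* if its centralizer is a Cartan subalgebra. Equivalently, no root vanishes on its image in $\mathfrak t=\mathfrak b/\mathfrak u$.

DEFINITION 6 ([Huh13]). A *$B$-finite log-resolution* of $Y_w$ is a proper $B$-equivariant map $\pi:X\to Y_w$ from a smooth variety with finitely many $B$-orbits, which is an isomorphism over $Y_w^\circ$, and for which $D:=X\setminus\pi^{-1}(Y_w^\circ)$ is a divisor with normal crossings. It is *regular* if the isotropy Lie algebra of every point of $X$ contains a regular element.

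We do not assume that $X$ is projective or that the components of $D$ are smooth. We identify $\pi^{-1}(Y_w^\circ)$ with $Y_w^\circ$.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, with Chevalley generators $e_i,h_i,f_i$, and let $o$ be the base point of $G/B$. A function $\varphi$ on a $T$-variety is *homogeneous of degree $\beta$* if $\varphi(t^{-1}x)=\beta(t)\varphi(x)$. The affine space $U^-o$ has homogeneous coordinates whose degrees are the positive roots. Let $x_i$ be the coordinate of degree $\alpha_i$, normalized by $x_i(\exp(cf_i)o)=c$. On a $B$-variety, the derivation
$$(\partial_i\varphi)(x):=\frac{d}{dc}\Big|_{c=0}\varphi\big(\exp(ce_i)x\big)$$
raises degrees by $\alpha_i$.

### 2.2

Suppose $B$ acts on a smooth complete variety $X$, and let $\lambda$ be a cocharacter of $T$. We use the theorem of Białynicki-Birula in the following form [BB73, Sum74]. The fixed locus $X^\lambda$ is smooth. For each component $F$, the points $x$ with $\lim_{c\to0}\lambda(c)^{-1}x\in F$ form a locally closed affine space bundle over $F$.

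Exactly one of these bundles is open in $X$. Its base is the *sink* $F_\lambda$. A fixed point lies in $F_\lambda$ if and only if $\lambda$ has no positive weight on its tangent space, that is, if and only if homogeneous local coordinates have nonnegative $\lambda$-degree.

LEMMA 7. *If $\lambda$ is dominant, then $F_\lambda$ is $B$-stable, and the root subgroup $U_\alpha$ acts trivially on it whenever $\alpha(\lambda)>0$.*

*Proof.* If $\alpha(\lambda)>0$, the value of the vector field of $U_\alpha$ at a point of $F_\lambda$ has positive weight, and so it is zero. The remaining positive root subgroups and $T$ are connected and commute with $\lambda$, so they preserve $F_\lambda$. $\square$

### 2.3

Let $P_i\supseteq B$ be the minimal parabolic subgroups. The *Bott-Samelson variety* of a word $\mathbf i=(i_1,\dots,i_\ell)$ is
$$Z_{\mathbf i}:=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B .$$
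The divisors $Z_k:=\{p_k\in B\}$ have normal crossings. If $\mathbf i$ is a reduced word for $w$, the product map $\theta:Z_{\mathbf i}\to Y_w\subseteq G/B$ is an isomorphism over $Y_w^\circ$, with boundary $\bigcup Z_k$. The divisor
$$-Z_1-\cdots-Z_\ell-\theta^*H$$
is canonical, where $H$ is the reduced complement of $U^-o$ in $G/B$ [BK05, Proposition 2.2.2].

LEMMA 8. *There is a nonzero $T$-invariant rational $\ell$-form $\omega$ on $Y_w$ which is regular on $Y_w^\circ\cap U^-o$ and has at most simple poles on every smooth birational model.*

*Proof.* Take a form whose divisor is the one displayed above. The points $[\exp(c_1f_{i_1}),\dots,\exp(c_\ell f_{i_\ell})]$ form an open affine space in $Z_{\mathbf i}$ which misses $\theta^{-1}H$, and on which $Z_k=\{c_k=0\}$. Hence the form is a constant multiple of $d\log c_1\wedge\cdots\wedge d\log c_\ell$. This is $T$-invariant, and a wedge product of logarithmic differentials has at most a simple pole along any divisor. $\square$

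## 3. A torus chart

A *monomial* on an algebraic torus is an invertible regular function. The main result of this section is the following.

THEOREM 9. *Suppose $Y_w\subseteq G/B$ has a $B$-finite log-resolution. Then there are an open subset $\mathbb T\cong(\mathbb C^*)^\ell$ of $Y_w^\circ\cap U^-o$, whose monomials are homogeneous, and sets $A_1,\dots,A_r$ of monomials with the following properties.*

(i) *Each $A_i$ has at most two elements, and they are not proportional. If the resolution is regular, then $A_i$ has at most one element.*

(ii) *We have $x_i=\sum_{a\in A_i}a$.*

(iii) *For every monomial $m$ there are constants $\langle a,m\rangle$ such that*
$$\partial_im=m\sum_{a\in A_i}\langle a,m\rangle\,a .$$

We prove this in Sections 3.1–3.3 and then deduce Theorem 4. Fix a $B$-finite log-resolution $\pi:X\to Y_w$ of dimension $\ell$.

### 3.1

A $B$-orbit contains at most one $T$-fixed point. Hence $X^T$ is finite, and the weights of the tangent spaces at its points form a finite set of nonzero characters. They lie in the root lattice, since the center of $G$ acts trivially on $X$. Their kernels cut the open dominant cone into *chambers*.

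Let $\lambda$ be a cocharacter in a chamber $\mathfrak c$. The sink $F_\lambda$ contains a $T$-fixed point, at which $\lambda$ has no zero weight. Thus the sink is a single point $p_{\mathfrak c}$. It depends only on $\mathfrak c$, and it is fixed by $B$ by Lemma 7.

Its attracting set $X_{\mathfrak c}$ is the smallest $T$-stable open neighborhood of $p_{\mathfrak c}$. The coordinate ring of $X_{\mathfrak c}$ is positively graded by $\lambda$, so any homogeneous lift of a basis of the cotangent space at $p_{\mathfrak c}$ is a global system of coordinates. A general point of $Y_w$ flows to $o$. Therefore $\pi(p_{\mathfrak c})=o$ and $\pi(X_{\mathfrak c})\subseteq U^-o$.

LEMMA 10. *There are homogeneous coordinates $z_1,\dots,z_\ell$ on $X_{\mathfrak c}$ such that*
$$D\cap X_{\mathfrak c}=\{z_1\cdots z_\ell=0\},$$
*and $\omega$ is a constant multiple of $d\log z_1\wedge\cdots\wedge d\log z_\ell$.*

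*Proof.* Let $d\leqslant\ell$ be the number of formal branches of $D$ at $p_{\mathfrak c}$. The connected group $T$ fixes their distinct tangent hyperplanes, and hence preserves each branch. The ideal of a branch therefore contains the homogeneous components of its elements. These components are polynomials, by positivity of the grading. Each branch is thus defined by a homogeneous polynomial with nonzero linear term.

Extend these polynomials $z_1,\dots,z_d$ to homogeneous coordinates. A reduced homogeneous equation of $D\cap X_{\mathfrak c}$ differs from $z_1\cdots z_d$ by a homogeneous unit of the completed local ring, which is a constant. By Lemma 8,
$$\omega=\frac{\varphi}{z_1\cdots z_d}\,dz_1\wedge\cdots\wedge dz_\ell$$
for a nonzero polynomial $\varphi$. Since $\omega$ is invariant, $\varphi$ is homogeneous and
$$\deg\varphi+\deg z_{d+1}+\cdots+\deg z_\ell=0 .$$
Evaluating on $\lambda$ shows that $d=\ell$ and that $\varphi$ is constant. $\square$

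### 3.2

The point $p_{\mathfrak c}$ may vary with the chamber. The finiteness of the set of orbits controls this variation.

LEMMA 11. *The torus $\mathbb T:=X_{\mathfrak c}\setminus D$ does not depend on $\mathfrak c$.*

*Proof.* It is enough to compare chambers $\mathfrak c,\mathfrak c'$ with a common facet. Let $\mu$ be a general cocharacter in that facet. The sink $F_\mu$ contains both $p_{\mathfrak c}$ and $p_{\mathfrak c'}$, and $F_\mu\cap X_{\mathfrak c'}$ is the coordinate subspace on the coordinates of $\mu$-degree zero.

The degrees of these coordinates are proportional to each other, so $T$-orbits in $F_\mu$ have dimension at most one. Since $\mu$ is strictly dominant, $U$ acts trivially on $F_\mu$. As $F_\mu$ has finitely many $B$-orbits, $\dim F_\mu\leqslant1$.

If $F_\mu$ is a point, then $X_{\mathfrak c}=X_{\mathfrak c'}$. Suppose it is a curve, and let $x\in X_{\mathfrak c'}\setminus D$. All coordinates of $x$ are nonzero by Lemma 10, so $\lim_{c\to0}\mu(c)^{-1}x$ lies in the dense $T$-orbit of $F_\mu$. Hence $p_{\mathfrak c}\in\overline{Tx}$. Because $X_{\mathfrak c}$ is open and $T$-stable, it contains $x$. The opposite inclusion follows by symmetry. $\square$

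### 3.3

*Proof of Theorem 9.* Fix $i$. Choose a chamber $\mathfrak c$ with a facet in the hyperplane $\alpha_i=0$, and a general cocharacter $\mu$ in that facet. The coordinates on $X_{\mathfrak c}$ of $\mu$-degree zero have degrees in $\mathbb Z_{>0}\alpha_i$, and there are $\dim F_\mu$ of them. Together with Lemma 7, this shows that
$$\mathfrak k:=\ker\alpha_i\oplus\bigoplus_{\alpha>0,\ \alpha\neq\alpha_i}\mathfrak g_\alpha\subseteq\mathfrak b$$
acts trivially on $F_\mu$.

Since $\mathfrak k$ has codimension two and $F_\mu$ has a dense orbit, $\dim F_\mu\leqslant2$. In the case of equality, $\mathfrak k$ is the isotropy Lie algebra on the dense orbit, and it contains no regular element. So $\dim F_\mu\leqslant1$ if the resolution is regular.

A polynomial of degree $\alpha_i$ on $X_{\mathfrak c}$ involves only coordinates of $\mu$-degree zero, and is therefore a linear combination of the coordinates of degree $\alpha_i$. Let $A_i$ be the set of nonzero terms of $x_i$. By Lemma 11 they are monomials on $\mathbb T$, and (i) and (ii) hold.

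The vector field $\partial_i$ is tangent to $D$. Thus $\partial_iz_k/z_k$ is a polynomial of degree $\alpha_i$ for every $k$. For (iii), it remains to show that a coordinate $z$ of degree $\alpha_i$ which does not occur in $x_i$ does not occur in any $\partial_iz_k/z_k$.

Let $C$ be the closure in $X$ of the $z$-axis. It is a component of the locus where $D$ has at least $\ell-1$ branches, so it is $B$-stable. On the axis, $x_i$ vanishes by assumption, and the other coordinates of $U^-o$ vanish because their degrees are not multiples of $\alpha_i$. Hence $\pi(C)=o$.

Suppose $U_{\alpha_i}$ acts nontrivially on $C$. It then has exactly one fixed point on the normalization $\mathbb P^1$, namely $z=0$. The point $q\in C$ given by $z=\infty$ is therefore in the orbit of a general point of the axis. So $C$ is smooth at $q$, and $D$ has exactly $\ell-1$ branches there. Since $\pi(q)=o$, Lemma 8 shows that the poles of $\omega$ near $q$ are simple and lie on these branches. The iterated residue of $\omega$ along $C$ is thus regular at $q$. But by Lemma 10 this residue is a nonzero multiple of $dz/z$, a contradiction.

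Hence $U_{\alpha_i}$ fixes $C$ pointwise, and $\partial_iz$ vanishes on the axis. For $z_k\neq z$, the value of $\partial_iz_k/z_k$ at a point of the axis is the eigenvalue of $e_i$ on the normal line of the branch $\{z_k=0\}$. It is zero because $U_{\alpha_i}$ is unipotent. $\square$

COROLLARY 12. *In the situation of Theorem 9, $\ell\leqslant|A_1|+\cdots+|A_r|$.*

*Proof.* Let $M\cong\mathbb Z^\ell$ be the group of monomials modulo constants. If the inequality fails, some nonzero homomorphism $\nu:M\to\mathbb Z$ vanishes on every $A_i$. Define a vector field $\delta$ on $\mathbb T$ by $\delta m=\nu(m)m$.

It commutes with $\mathfrak t$ because monomials are homogeneous, and with every $\partial_i$ by Theorem 9(iii). Hence $\delta$ is a nonzero $B$-invariant rational vector field on the orbit $Y_w^\circ$. It is then regular and nowhere zero on this orbit. Its value at $wo$ is fixed by $T$, although the weights of the tangent space there are roots. This is impossible. $\square$

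### 3.4

We pass to root subsystems by taking fixed loci of subtori, as in the pattern map of Billey and Braden [BB03]. Let $Y_w\subseteq G/P$ and $V$ be as in Theorem 4. Let $S\subseteq T$ be the identity component of the common kernel of the roots in $V$, let $L$ be its centralizer, and set $B_L:=B\cap L$.

The group $L$ has semisimple rank $\dim V$. The hypothesis on $V$ says that $L\cap wPw^{-1}$ is a Borel subgroup of $L$. Thus $(Y_w^\circ)^S=B_LwP/P$ is a Schubert cell of dimension $|\Phi_w\cap V|$ in the full flag variety of $L$.

LEMMA 13. *If $Y_w$ has a $B$-finite log-resolution, then the closure of $(Y_w^\circ)^S$ has a $B_L$-finite log-resolution. The same holds for regular log-resolutions.*

*Proof.* Let $X'$ be the component of $X^S$ containing $(Y_w^\circ)^S$. It is smooth and complete, and $X'\setminus D=(Y_w^\circ)^S$.

At $x\in X'$, choose formal equations for the branches of $D$ which are eigenfunctions of $S$. None vanishes identically on $X'$, so all are $S$-invariant. Their differentials therefore remain independent on $T_xX'=(T_xX)^S$, and $D\cap X'$ has normal crossings.

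If $O$ is a $B$-orbit, the tangent space of $O^S$ at $x$ is $(\mathfrak b/\mathfrak b_x)^S$, which is the image of $\mathfrak b^S=\operatorname{Lie}B_L$. Hence the $B_L$-orbits in $O^S$ are open, and there are finitely many of them.

Finally, for $x\in X'$, choose a maximal torus of $B_x$ containing $S$. It lies in $B_L$, and its Lie algebra has the same image in $\mathfrak t$ as $\mathfrak b_x$. So regularity passes to $X'$. $\square$

*Proof of Theorem 4.* Apply Theorem 9(i) and Corollary 12 to the resolution given by Lemma 13. $\square$

## 4. Factorization

In this section $G=GL_n$, and we prove the necessity in Theorem 3.

THEOREM 14. *If $Y_w\subseteq GL_n/B$ has a $B$-finite log-resolution, then $w$ has a reduced word using each letter at most twice.*

We will factor a general point of $Y_w$ by means of the monomials of Theorem 9. Call $1,\dots,n-1$ the *nodes*. Applying Lemma 13 to each connected component of the support of $w$, we may assume that every node occurs in $w$. Then every $x_i$ is nonzero on $Y_w$, and $|A_i|$ is $1$ or $2$.

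### 4.1

Identify $U^-o$ with the lower unitriangular matrices, so that $x_i(\gamma)=\gamma_{i+1,i}$. Let $g$ be the matrix of coordinate functions on $\mathbb T$. The upper triangular part of $g^{-1}e_ig$ is $e_i+x_ih_i$. Therefore
$$\partial_ig=E_i(g),\qquad\text{where}\quad E_i(\gamma):=e_i\gamma-\gamma e_i-x_i(\gamma)\,\gamma h_i .$$
In terms of entries, for $p>q$,
$$\partial_ig_{p,q}=\delta_{p,i}\,g_{i+1,q}-\delta_{q,i+1}\,g_{p,i}-(\delta_{q,i}-\delta_{q,i+1})\,x_i\,g_{p,q}.\tag{1}$$
From this one reads off
$$\partial_ix_i=-x_i^2,\qquad\qquad \partial_ix_j=0\quad\text{for }|i-j|>1,\tag{2}$$
$$\partial_ix_j+\partial_jx_i=x_ix_j,\qquad \partial_i^2x_j=0\quad\text{for }|i-j|=1.\tag{3}$$
Expanding both sides and using $x_i(\gamma\gamma')=x_i(\gamma)+x_i(\gamma')$, we also obtain
$$E_i(\gamma\gamma')=E_i(\gamma)\gamma'+\gamma\Big(E_i(\gamma')+x_i(\gamma)[h_i,\gamma']\Big).\tag{4}$$
This is the infinitesimal form of the product of unipotent crystals of Berenstein and Kazhdan [BK00].

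### 4.2

When $A_i=\{a,a'\}$, put $y_i:=a'/a$. Two nodes $i,j$ are *parallel* if $y_i$ and $y_j$ are both defined and span the same line in $M\otimes\mathbb Q$. This is an equivalence relation on the nodes with two monomials.

LEMMA 15. *Let $i$ and $j$ be distinct nodes which are not parallel.*

(i) *If $|i-j|>1$, then $\partial_ib=0$ for all $b\in A_j$.*

(ii) *If $|i-j|=1$, $a\in A_i$ and $b\in A_j$, then one of $\langle a,b\rangle$ and $\langle b,a\rangle$ is $1$ and the other is $0$. We write $a\prec b$ when $\langle a,b\rangle=1$.*

(iii) *If $A_i=\{a,a'\}$ and $a\prec b\prec a'$ for some $b\in A_j$, then*
$$\partial_ia=-a^2,\qquad \partial_ia'=-a'^2-2aa'.$$

*Proof.* The monomials $ab$ with $a\in A_i$ and $b\in A_j$ are linearly independent. Comparing their coefficients in (2) gives (i). In the adjacent case, (3) gives $\langle a,b\rangle+\langle b,a\rangle=1$ in the same way.

In that case, write $\partial_ib=\sigma b$ with $\sigma=\sum_a\langle a,b\rangle a$. Then $\partial_i^2b=(\sigma^2+\partial_i\sigma)b$. Since $i$ and $j$ are not parallel, these expressions have no monomial in common for different $b\in A_j$. Hence (3) implies
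$$\sigma^2+\partial_i\sigma=0 .$$
The coefficient of $a^2$ in (2) shows that $\langle a,a\rangle=-1$. The coefficient of $a^2$ in the last equation is then $\langle a,b\rangle^2-\langle a,b\rangle$, which proves (ii).

In (iii) we have $\sigma=a$, so $\partial_ia=-a^2$. The second formula follows from (2). $\square$

In the situation of (iii), we say that $b$ lies *between* $a$ and $a'$ and that $j$ *separates* $i$, and we set $a\prec a'$. The formulas in (iii) show that this order on $A_i$ does not depend on $j$ or $b$.

By (i) and (ii), a node $j$ separates $i$ exactly when $y_i$ is defined, $j$ is not parallel to $i$, and $\partial_jy_i\neq0$. Consequently:

$(*)$ *A node which separates $i$ separates every node parallel to $i$, and so it is adjacent to all of them.*

### 4.3

Lemma 15 does not apply to parallel nodes. We deal with them by forming three kinds of *blocks*:

(a) maximal intervals of two or more mutually parallel nodes;

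(b) intervals $\{j-1,j,j+1\}$ in which $j-1$ and $j+1$ are parallel and are separated by $j$;

(c) single nodes which lie in no block of kind (a) or (b) and are separated by no node.

A node lying in no block is called *split*.

LEMMA 16. *The blocks are pairwise disjoint. If $j$ is an end of a block and $i$ is an adjacent node outside the block, then $i$ is not parallel to $j$ and does not separate $j$. A split node is separated by some node, and is parallel to no other node.*

*Proof.* Consider a parallel class with at least two elements. If $j$ separates one of them, then by $(*)$ the class is $\{j-1,j+1\}$, and $j$ is the only node separating its elements. Thus nodes in blocks of kind (a) are not separated, and the ends of a block of kind (b) are separated only by its middle node. Moreover, no node in a block of kind (b) is parallel to an adjacent node, and such a block is determined by either of its ends.

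This proves everything except that $\{j-1,j,j+1\}$ and $\{j,j+1,j+2\}$ cannot both be of kind (b). Suppose they are, and write $A_j=\{b,b'\}$. The node $j$ is separated only by $j+1$. So each element of $A_{j-1}$ compares with $b$ and with $b'$ in the same way. Since $j$ separates $j-1$, it follows that
$$\langle b,y_{j-1}\rangle=\langle b',y_{j-1}\rangle\neq0 .$$
The same holds for $y_{j+1}$, by parallelism. With $A_{j+1}=\{c,c'\}$, this says
$$\langle b,c'\rangle-\langle b,c\rangle=\langle b',c'\rangle-\langle b',c\rangle\neq0 .$$
All four numbers are $0$ or $1$, so $\langle b,c\rangle=\langle b',c\rangle$ and $\langle b,c'\rangle=\langle b',c'\rangle$. Hence $j+1$ does not separate $j$, a contradiction. $\square$

For a block $J=\{u,\dots,v\}$, let $g_J$ be the matrix which agrees with $g$ on the principal submatrix with indices $u,\dots,v+1$, and with the identity elsewhere. The *factors* are the matrices $g_J$, one for each block, and the matrices $1+bf_j$ with $b\in A_j$, two for each split node $j$.

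We order the factors as follows. Blocks and split nodes divide the nodes into consecutive pieces. For two adjacent pieces, the relation $\prec$ between the monomials at their adjacent ends induces a relation between their factors. This is well defined for a block, because its end is not separated from outside. The two factors of a split node are ordered by the order on $A_j$.

In a cycle of length three among the factors of two adjacent pieces, two factors would come from one split node. The cycle would read $a\prec b\prec a'\prec a$, contrary to the definition of the order on that node. So the factors of two adjacent pieces are totally ordered. Adding one piece at a time from left to right, we extend these orders to a total order $\prec$ on all factors.

LEMMA 17. *For every factor $\gamma$ and every node $i$,*
$$\partial_i\gamma=E_i(\gamma)+\sigma[h_i,\gamma],\qquad\text{where}\quad \sigma=\sum_{\gamma'\prec\gamma}x_i(\gamma').$$

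*Proof.* First let $\gamma=1+bf_j$ with $j$ split. Then $E_j(\gamma)=-b^2f_j$, and $E_i(\gamma)=0$ for $i\neq j$. The assertion reads
$$\partial_ib=\begin{cases}0,&|i-j|>1,\\ \sigma b,&|i-j|=1,\\ -b^2-2\sigma b,&i=j.\end{cases}$$
Since $j$ is parallel to no other node, these are the three parts of Lemma 15.

Now let $\gamma=g_J$ with $J=\{u,\dots,v\}$. If $i\in J$, then $\sigma=0$ and the assertion follows from (1). If $i\notin J$, then $E_i(\gamma)=0$. If moreover $i$ is not adjacent to $J$, both sides vanish by (1).

Suppose $i=u-1$. By (1), $\partial_i$ kills the entries of $g_J$ outside column $u$. We have to show that
$$\partial_ig_{p,u}=\sigma g_{p,u}\qquad\text{for }u<p\leqslant v+1 .$$
For $p=u+1$, this follows from Lemma 15(ii) and the definition of the order.

We claim that $\partial_k\sigma=0$ for $k\in J\setminus\{u\}$. If $\sigma$ is $0$ or $x_i$, this is (2). Otherwise $i$ is split and $\sigma\in A_i$, so Lemma 15(i) applies. For such $k$, the derivations $\partial_k$ and $\partial_i$ commute, and $g_{k+1,u}=\partial_kg_{k,u}$ by (1). The assertion follows by induction on $p$.

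For $i=v+1$, the same argument applies to row $v+1$. One uses the identities $\partial_ix_k=0$ and
$$g_{v+1,k}=x_k\,g_{v+1,k+1}-\partial_kg_{v+1,k+1}$$
for $k\in J\setminus\{v\}$. $\square$

### 4.4

*Proof of Theorem 14.* Let $\tilde g$ be the product of the factors in increasing order. By Lemma 17 and (4), $\partial_i\tilde g=E_i(\tilde g)$ for all $i$. Also $x_i(\tilde g)=x_i(g)$. The recursion $g_{k+1,q}=\partial_kg_{k,q}$ for $k>q$ holds for both matrices, and it determines all entries from the subdiagonal. Hence
$$g=\tilde g .$$

Let $J$ be a block. The map $g\mapsto g_J$ is $T$-equivariant, and it intertwines the vector fields of $e_j$ for $j\in J$. The closure of its image in the flag variety of $GL_{|J|+1}$ is therefore irreducible and stable under the Borel subgroup. So it is the Schubert variety of a permutation $w_J$ in the letters of $J$.

We claim that $w_J$ has a reduced word using each letter at most twice. If $|J|\leqslant3$, this follows from the word for $4321$ in Section 1 and the subword property of the Bruhat order. Otherwise $J$ is of kind (a). The algebra generated by $\bigcup_{j\in J}A_j$ is stable under $\partial_j$ for $j\in J$, so it contains the entries of $g_J$. All the $y_j$ with $j\in J$ span one line, so this algebra has transcendence degree at most $|J|+1$. Thus $w_J$ has length at most $|J|+1$. Every letter of $J$ occurs in $w_J$ because $x_j\neq0$, and the claim follows.

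Replace each factor $g_J$ by such a word, and each factor $1+bf_j$ by the letter $j$. The resulting word $(j_1,\dots,j_d)$ uses each letter at most twice. The identity $g=\tilde g$ shows that the closed set $P_{j_1}\cdots P_{j_d}/B$ contains $\mathbb T$, and hence contains $Y_w$. Therefore $w$ is the product of a subword, and the subword can be chosen reduced. $\square$

## 5. Construction of resolutions

In this section $G$ is again arbitrary.

### 5.1

PROPOSITION 18. *If the word $\mathbf i$ uses each letter at most twice, then $Z_{\mathbf i}$ has finitely many $B$-orbits. If it uses each letter at most once, then every orbit contains a $T$-fixed point.*

*Proof.* The divisors $Z_k$ stratify $Z_{\mathbf i}$ by $B$-stable affine spaces, one for each subword $(j_1,\dots,j_d)$. The points of such a stratum are
$$[p_1,\dots,p_d],\qquad p_k=\exp(c_ke_{j_k})\,\dot s_{j_k},$$
and $T$ scales $c_k$ by the root $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$.

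Suppose position $k$ is the first occurrence of the letter $j$ in the subword. Let $Q$ be the maximal parabolic subgroup omitting $j$. Its unipotent radical $R\subseteq B$ acts trivially on $Q/B$, so it does not change $c_1,\dots,c_{k-1}$. It contains the conjugate of $U_{\alpha_j}$ by $p_1\cdots p_{k-1}\in Q$, and this conjugate translates $c_k$. Working from left to right, we move any point into the subspace where $c_k=0$ at every first occurrence. This proves the second assertion.

For the first, note that each remaining position is the last occurrence of its letter. With $v=s_{j_1}\cdots s_{j_d}$, we have
$$v^{-1}\beta_k\in-\alpha_{j_k}+\operatorname{span}(\alpha_{j_{k+1}},\dots,\alpha_{j_d}).$$
So the roots $\beta_k$ at last occurrences are linearly independent, and $T$ has finitely many orbits on the subspace. $\square$

*Proofs of Theorems 2 and 3.* Proposition 18 gives sufficiency in both theorems, and Theorem 14 gives necessity in Theorem 3. For necessity in Theorem 2, apply Theorem 4(ii) to the span of the simple roots occurring in $w$. This span contains $\Phi_w$, so the length of $w$ is at most the number of its distinct letters. $\square$

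*Proof of Corollary 5.* The irreducible root systems of rank $r$ with at most $2r$ positive roots are $A_1,A_2,A_3,B_2$. Their longest elements have the reduced words $1$, $121$, $213213$ and $1212$. The first assertion follows from Theorem 4(i) and Proposition 18.

For the open cell of a partial flag variety with $k$ steps, choose one coordinate from each of the $k+1$ blocks of the Levi factor of $wPw^{-1}$. Let $V$ be spanned by the roots joining these coordinates. Then $\dim V=k$ and $|\Phi_w\cap V|=k(k+1)/2$. Theorem 4 excludes regular log-resolutions for $k\geqslant2$, and $B$-finite ones for $k\geqslant4$. Grassmannians have regular log-resolutions by [Huh13, Proposition 23]. $\square$

### 5.2

We finish by showing that Theorem 3 does not hold as stated in all types.

PROPOSITION 19. *Let $G$ be of type $B_4$ with $\alpha_4$ short, and let*
$$w=s_2s_1s_3s_2s_1\cdot s_3s_4s_3 .$$
*Then every reduced word for $w$ uses some letter at least three times, but $Y_w\subseteq G/B$ has a $B$-finite log-resolution.*

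*Proof.* The first six letters spell the longest element of type $A_3$, and $s_4s_3$ is a minimal coset representative, so the word is reduced. Braid moves preserve the number of occurrences of $s_4$. Every reduced word therefore has seven letters from $\{1,2,3\}$.

Realize $Y':=Y_{s_3s_4s_3}$ among the isotropic flags $V_1\subset V_2$ in a symplectic $\mathbb C^4$, with base flag $F_1\subset F_2$. It is the smooth threefold $\{V_1\subseteq F_1^\perp\}$, and its boundary is the union of $\{V_1\subseteq F_2\}$ and $\{F_1\subseteq V_2\}$. Near $o$ we may write
$$V_1=\langle(1,x,u,0)\rangle,\qquad V_2=V_1+\langle(0,1,z,*)\rangle ,$$
and the boundary is $u(u-xz)=0$.

Let $X'$ be the blowup of $Y'$ along the curve $Y_{s_4}=\{u=z=0\}$. In the charts $u=zt$ and $z=ut$, its reduced boundary is $zt(t-x)=0$ and $u(1-xt)=0$ respectively. Both have normal crossings. Every orbit closure meets the fiber over $o$, so the boundary has normal crossings everywhere.

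The fibers of $X'\to Y'$ over $T$-fixed points are points, except for two projective lines. Up to sign, the normal weights of the curve are $\alpha_3,\alpha_3+\alpha_4$ at $o$, and $\alpha_3,\alpha_3+2\alpha_4$ at $s_4o$. So $T$ acts on these lines through $\alpha_4$ and $2\alpha_4$. It follows that $X'$ has finitely many $B$-orbits, each containing a point fixed by $(\ker\alpha_4)^\circ$.

Now consider the log-resolution
$$X:=P_2\times^BP_1\times^BP_3\times^BP_2\times^BP_1\times^BX'\longrightarrow Y_w .$$
It is a bundle over $Z_{(2,1,3,2,1)}$ with fiber $X'$. By the proof of Proposition 18, the base has finitely many orbits. Each has a representative $[p_1,\dots,p_5]$ in which $p_1,p_2,p_3$ normalize $T$ and $p_4,p_5$ centralize $T':=(\ker\alpha_1\cap\ker\alpha_2)^\circ$. The isotropy group of this point acts on the fiber through a subgroup of $B$ containing $T'R$, where $R$ is the unipotent radical of the parabolic subgroup omitting $4$. It suffices to show that $T'R$ has finitely many orbits on $X'$.

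The group $B$ acts on $X'$ through the Borel subgroup $B'$ of the adjoint group with simple roots $\alpha_3,\alpha_4$. The image $K$ of $T'R$ is generated by the maximal torus and all positive root subgroups except $U_{\alpha_3}$. Thus $K\backslash B'$ is an affine line on which the torus acts through $\alpha_3$. The $K$-orbits in $B'/B'_x$ correspond to the $B'_x$-orbits on this line. There are finitely many, since we may take $x$ fixed by $(\ker\alpha_4)^\circ$, on which $\alpha_3$ is nontrivial. $\square$
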